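\documentclass[10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sop}{\hat{\mathbf S}}

\title{Spin-textures of Bose-Einstein condensates with any number of spin-1 species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the ground states of a mixture of $K$ spin-1 condensates coupled by spin exchange, for every $K$. For all couplings outside a set of measure zero, either every species is unpolarized or none is. In the second case the spins of the species are collinear, canted in a plane, or non-coplanar. These textures require at least one, three and six fully polarized species, respectively, and every possibility allowed by this rule occupies an open set of couplings. The classification is proved for the exact quantum ground state at large finite particle number $N$. The fully polarized species have exactly their maximal spin, and all spin correlations agree with a classical model to relative order $1/N$, which is optimal. For three species the phase diagram of the model is obtained in closed form, including the frustrated case. The canted textures with partly polarized species proposed earlier survive only on critical surfaces.
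\end{abstract}

\section*{Introduction}

In a cold mixture of spinor Bose-Einstein condensates (BEC), each species acts as one large spin. The length of this spin is not fixed, because the atoms can form singlet pairs. The ground state (g.s.) therefore selects both the lengths and the directions of the spins, and the two choices affect each other.

A single spin-1 species is either polar ($p$, atoms in singlet pairs) or ferromagnetic ($f$, fully polarized) \cite{ho,law}. With two species a partly polarized phase ($q$) appears, and the textures are $p$+$p$, $f$//$q$ and $f$//$f$, where // means parallel or antiparallel \cite{luo,xu,shi}. The two-species energy levels are explicit, so this problem can be solved at finite particle numbers \cite{shi,baohe}.

For three species the levels are no longer explicit. He, Liu and Bao \cite{hlb} studied this case with a classical model, which they compared with numerical diagonalization. For unfrustrated couplings (Type-I) they found collinear textures and their critical values. For frustrated couplings (Type-II) they assumed coplanarity and proposed the canted textures $f$+$q$+$q$, $f$+$f$+$q$ and $f$+$f$+$f$, without a closed-form phase diagram. Later papers treat the inter-species singlet-pairing force for two and three species \cite{baohe,pair}. We know of no classification for more species, and of no proof that the quantum numbers of a frustrated mixture follow the model.

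Several of our tools come from elsewhere. Schmidt \cite{schmidt} treated classical spins of \emph{fixed} length with Gram matrices and Lagrange parameters, and solved the fixed-length triangle. The count $d(d+1)/2$ used below occurs in his work and in the rank bound of Barvinok and Pataki \cite{rank}. Our non-degeneracy arguments adapt ideas from rigidity theory \cite{connelly} and semidefinite programming \cite{aho}. The classical limit of quantum spins is due to Lieb \cite{lieb}. His energy bounds leave an uncertainty of order $N$, which is also the cost of forming one singlet pair, so in general they cannot decide whether a species is fully polarized.

The argument has three parts.
\begin{itemize}
\item The textures of the classical model are classified for every $K$ (Result 1).
\item The classification is carried over to the exact g.s., with exact full polarization and an optimal error (Result 2). This rests on relations obeyed by the total spin-state, which are derived first.
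\item The three-species model is solved in closed form and its transitions are located (Result 3).
\end{itemize}

\section*{Hamiltonian and the ground state}

There are $K$ species $J=A,B,C,\dots$, with $N_J$ atoms each. As in \cite{hlb}, all atoms of species $J$ occupy one given spatial state $\varphi_J$, there is no magnetic field, and the singlet-pairing force is omitted. Up to a constant, the spin Hamiltonian is
\begin{equation}
H=\sum_{J,J'}Q_{JJ'}\,\Sop_J\cdot\Sop_{J'} . \label{H}
\end{equation}
Here $\Sop_J$ is the total spin of species $J$. In terms of the spin-exchange strengths, $Q_J\equiv Q_{JJ}=\frac12c_{J2}\int\varphi_J^4\,d\mathbf r$ and $Q_{JJ'}=\frac12c_{JJ'2}\int\varphi_J^2\varphi_{J'}^2\,d\mathbf r$. We allow $Q$ to be any real symmetric matrix.

The symmetric spin-states of species $J$ contain each spin $S_J=N_J,N_J-2,\dots$ exactly once \cite{katriel}. Every $S_J$ is conserved. By a g.s. we mean any lowest eigenstate $\Xi$ with definite $\{S_J\}$. Its texture is described by
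\begin{equation}
G_{JJ'}=\langle\Xi|\Sop_J\cdot\Sop_{J'}|\Xi\rangle .
\end{equation}
This matrix is positive semidefinite, $G_{JJ}=S_J(S_J+1)$, and the energy is $E_0=\tr(QG)$. The averaged angles of \cite{hlb} are given by $\cos\bar\theta_{JJ'}=G_{JJ'}/\sqrt{G_{JJ}G_{J'J'}}$.

Let $N=\sum_JN_J$ and $N_J=\nu_JN+O(1)$, with fixed fractions $\nu_J>0$. Constants in $O(\cdot)$ may depend on $Q$ and the fractions, but not on $N$ or on the choice of g.s. The matrix norm is $\|M\|^2=\tr(M^TM)$.

\section*{The total spin-state}

\subsection*{Changing the spin of one species}

For all couplings and all particle numbers, a g.s. obeys
\begin{align}
(QG)_{JJ}&\ge-\tfrac32Q_J(S_J+1) &&\text{if } S_J<N_J, \label{up}\\
(QG)_{JJ}&\le\tfrac32Q_JS_J &&\text{if } S_J\ge2. \label{down}
\end{align}
For two species, conditions of this kind can be read from the explicit spectrum \cite{baohe}. The following derivation needs no spectrum.

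Write $S=S_J$, and let $S'=S\pm2$ be an allowed spin of the same species. Couple $S'$ and an auxiliary spin 2 to the total $S$. This defines a rotation-covariant isometry $V$ from the spin-$S$ space into the product space. (For $S'>S$ it is the map behind optimal cloning \cite{werner}.) By the projection theorem, $V^\dagger\Sop'V=\rho\,\Sop$ with
\begin{equation}
\rho=\frac{S(S+1)+S'(S'+1)-6}{2S(S+1)}=
\begin{cases}(S+3)/(S+1),&S'=S+2,\\ (S-2)/S,&S'=S-2.\end{cases}
\end{equation}
For $S=0$ both operators vanish and $\rho$ is immaterial.

The Hamiltonian does not act on the auxiliary spin, so the energy of $V\Xi$ is at least $E_0$. With $b=\sum_{J'\ne J}Q_{JJ'}G_{JJ'}$, this reads
\[
Q_J[S'(S'+1)-S(S+1)]+2(\rho-1)b\ge0 .
\]
The two choices of $S'$ give $b\ge-Q_J(S+1)(S+\frac32)$ and $b\le-Q_JS(S-\frac12)$. Adding $Q_JS(S+1)$ yields Eqs.~(\ref{up}) and (\ref{down}).

\subsection*{Quantum averages as classical averages}

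Let $P_{\mathbf n}$ project on the spin coherent state along the unit vector $\mathbf n$. It satisfies $\frac{2S+1}{4\pi}\int P_{\mathbf n}\,d\mathbf n=1$ \cite{lieb}. Any state with definite $\{S_J\}$ thus defines a probability density $\langle\prod_J\frac{2S_J+1}{4\pi}P_{\mathbf n_J}\rangle$ for the directions $\mathbf n_J$. Denote the corresponding average by $\mathbb E$, and put
\[
\mathbf s_J=\nu_J\frac{S_J}{N_J}\,\mathbf n_J,\qquad \gamma_{JJ'}=\mathbf s_J\cdot\mathbf s_{J'} .
\]
Then $|\mathbf s_J|\le\nu_J$. For every fixed polynomial $h$, with any ordering of the operators,
\begin{equation}
\langle h(\Sop/N)\rangle=\mathbb E\,h(\mathbf s)+O(1/N). \label{symbol}
\end{equation}

To verify this standard fact, note that $P_{\mathbf n}$ is the $2S$-fold tensor power of $(1+\mathbf n\cdot\boldsymbol\sigma)/2$. The Pauli algebra and the Leibniz rule give
\[
\hat S^\alpha P_{\mathbf n}=\big(Sn^\alpha+\tfrac12\mathbf w^\alpha\cdot\nabla\big)P_{\mathbf n},\qquad
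\mathbf w^\alpha=\mathbf e_\alpha-n^\alpha\mathbf n+i\,\mathbf e_\alpha\times\mathbf n .
\]
The field $\mathbf w^\alpha$ is tangent to the sphere and independent of $S$. Repeated integration by parts therefore gives
\[
\hat S^{\alpha_1}\cdots\hat S^{\alpha_k}=\frac{2S+1}{4\pi}\int\big[S^kn^{\alpha_1}\cdots n^{\alpha_k}+O((S+1)^{k-1})\big]P_{\mathbf n}\,d\mathbf n .
\]
Equation~(\ref{symbol}) follows, because $S_J\le N$ and $\mathbf s_J=S_J\mathbf n_J/N+O(1/N)$.

\subsection*{The torque on one species}

Let $X$ and $Y$ be fixed Hermitian polynomials in the operators $\Sop_J/N$. In a g.s. we have $\langle X[H,Y]\rangle=\langle X(H-E_0)Y\rangle$. Since $H-E_0\ge0$, the Cauchy-Schwarz inequality gives the familiar sum-rule bound
\[
|\langle X[H,Y]\rangle|^2\le\tfrac14\langle[X,[H,X]]\rangle\,\langle[Y,[H,Y]]\rangle=O(1).
\]
The last step holds because $H$ is $N^2$ times such a polynomial and each commutator brings a factor $1/N$.

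Take $X=(\Sop_J\times\Sop_{J'})^\alpha/N^2$ with $J'\ne J$, and $Y=\hat S_J^\alpha/N$. Use $[H,\Sop_J]=2i\sum_{L\ne J}Q_{JL}\Sop_J\times\Sop_L$, sum over $\alpha$, and apply Eq.~(\ref{symbol}). This shows that $\sum_LQ_{JL}\,\mathbb E[(\mathbf s_J\times\mathbf s_{J'})\cdot(\mathbf s_J\times\mathbf s_L)]=O(1/N)$, that is,
\begin{equation}
\mathbb E\big[\gamma_{JJ}(Q\gamma)_{JJ'}-\gamma_{JJ'}(Q\gamma)_{JJ}\big]=O(1/N). \label{torque}
\end{equation}
For $J'=J$ this relation is trivial.

\section*{Classical model ($K$ species)}

A classical texture is a set of vectors $\mathbf s_J\in\mathbb R^3$ with $|\mathbf s_J|\le\nu_J$. Its Gram matrix $\gamma$ fixes it up to a common rotation or reflection. Its energy is $\tr(Q\gamma)$, and $e(Q)$ denotes the minimum. For $K=3$ this is the model of \cite{hlb} without the assumption of coplanarity. If $Q$ is positive definite, the only minimizer has all $\mathbf s_J=0$. If $Q$ has a negative eigenvalue, then $e(Q)<0$.

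Let $d$ be the dimension spanned by the spins. Let $F$ be the set of $f$-species, those with $|\mathbf s_J|=\nu_J$, and let $n_f$ be their number. We regard the spins as the rows of a $K\times d$ matrix $s$. The texture is called \emph{rigid} if the only symmetric $d\times d$ matrix $M$ with $\mathbf s_J\cdot M\mathbf s_J=0$ for all $J\in F$ is $M=0$. These are $n_f$ linear conditions on $M$, so a rigid texture has
\begin{equation}
n_f\ge d(d+1)/2 . \label{rule}
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{Fix $K$ and the fractions $\nu_J$.}
\begin{itemize}
\item[(i)] \emph{For every $Q$ outside a set of Lebesgue measure zero, the minimizing Gram matrix is unique. Either all species are in $p$, or none is in $p$ and the texture is rigid.}
\item[(ii)] \emph{Every rigid texture without $p$-species is the unique minimizer for some $Q$. Every pair $(d,F)$ with $1\le d\le3$ that obeys Eq.~(\ref{rule}) occurs on a nonempty open set of couplings.}
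\end{itemize}

\begin{table}[h]
\centering
\caption{The textures that occupy a nonzero volume in the space of couplings.}\label{tab}
\smallskip
\begin{tabular}{l|c|c|c}
\hline\hline
texture & $d$ & number of $f$-species & remaining species\\ \hline
unpolarized & 0 & $0$ & all in $p$\\
collinear & 1 & $1\le n_f\le K$ & all in $q$\\
canted, coplanar & 2 & $3\le n_f\le K$ & all in $q$\\
non-coplanar & 3 & $6\le n_f\le K$ & all in $q$\\
\hline\hline
\end{tabular}
\end{table}

\subsection*{Regular couplings}

Let $\Gamma=ss^T$ be a minimizer. Varying one spin inside its ball gives $\sum_{J'}Q_{JJ'}\mathbf s_{J'}=-\mu_J\mathbf s_J$. With $\mu=\mathrm{diag}(\mu_J)$, the conditions for a minimum include
\begin{equation}
Z\Gamma=0,\qquad Z\equiv Q+\mu,\qquad \mu_J\ge0,\qquad \mu_J=0\ \text{ for } J\notin F. \label{stat}
\end{equation}
Whenever a texture $\Gamma$ satisfies Eq.~(\ref{stat}), every texture $\gamma$ obeys
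\begin{equation}
\tr(Q\gamma)-\tr(Q\Gamma)=\tr(Z\gamma)+\sum_J\mu_J(\nu_J^2-\gamma_{JJ}). \label{gap}
\end{equation}
Hence Eq.~(\ref{stat}) together with $Z\ge0$ proves that $\Gamma$ is a global minimizer.

We call $Q$ \emph{regular} if it has a minimizer $\Gamma$ with the following properties.
\begin{itemize}
\item[(a)] For some $c>0$, all textures obey $\tr(Q\gamma)-e(Q)\ge c\|\gamma-\Gamma\|^2$.
\item[(b)] $\Gamma_{JJ}>0$ for all $J$, and $\mu_J>0$ for all $J\in F$.
\item[(c)] For symmetric $\Delta$ and diagonal $m$, the system
\begin{equation}
Z\Delta+m\Gamma=0,\qquad \Delta_{JJ}=0\ \ (J\in F),\qquad m_J=0\ \ (J\notin F) \label{lin}
\end{equation}
has only the solution $\Delta=m=0$.
\end{itemize}
Two facts about this notion are proved in the Appendix.

\medskip\noindent\textbf{Lemma 1.} \emph{Almost every $Q$ is either positive definite or regular.}

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that a rigid texture satisfies Eq.~(\ref{stat}) and (b), and that $Z\ge0$ has rank $K-d$. Then $Q$ is regular with this minimizer. All sufficiently close matrices are regular too, with the same $d$ and $F$.}

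\subsection*{Proof of Result 1}

For regular $Q$, property (a) gives uniqueness and (b) excludes $p$-species. If a matrix $M\neq0$ violated rigidity, then $\Delta=sMs^T$ and $m=0$ would violate (c). With Lemma 1 this proves (i).

For (ii), let $Z$ be the orthogonal projector on the complement of the column space of $s$. Put $\mu_J=1$ on $F$ and $\mu_J=0$ elsewhere. Lemma 2 then applies to $Q=Z-\mu$. To obtain a rigid texture with given $(d,F)$, direct $d(d+1)/2$ of the $f$-spins along $\mathbf e_i$ ($i\le d$) and $\mathbf e_i+\mathbf e_j$ ($i<j\le d$). Choose the other spins in the same subspace, with the required nonzero lengths. \hfill$\square$

\medskip
As an example, take six equal populations and let $\mathbf u_J$ be unit vectors along the fivefold axes of an icosahedron. Since $(\mathbf u_J\cdot\mathbf u_{J'})^2=1/5$ for $J\ne J'$, the six matrices $\mathbf u_J\mathbf u_J^T$ are linearly independent. The texture $\mathbf s_J=\nu_J\mathbf u_J$ is therefore rigid. As $\sum_J\mathbf u_J\mathbf u_J^T$ is twice the identity, the construction shows that this non-coplanar texture is the minimizer for $Q_{JJ'}=-\frac12\mathbf u_J\cdot\mathbf u_{J'}$.

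\section*{Comparison of the exact ground state with the model}

\noindent\textbf{Result 2.} \emph{Let $Q$ be regular, with minimizer $\Gamma=ss^T$. For all sufficiently large $N$, every g.s. of Eq.~(\ref{H}) satisfies}
\begin{equation}
S_J=N_J\ \ (J\in F),\qquad S_J=N|\mathbf s_J|+O(1)\ \ (J\notin F),\qquad G=N^2\Gamma+O(N). \label{main}
\end{equation}
\emph{If $Q$ is positive definite, all $S_J$ are $O(1)$, and they vanish when all $N_J$ are even.}

\medskip
By Lemma 1, Table~\ref{tab} therefore classifies the exact ground states for almost all couplings. The orders of the errors cannot be improved, because $S_J$ moves in steps of 2 and $G_{JJ}=N_J^2+N_J$ on $F$.

For positive definite $Q$, a trial state with all $S_J\le1$ gives $E_0\le O(1)$, and $E_0\le0$ if all $N_J$ are even. The claim follows from $E_0\ge\lambda_{\min}(Q)\sum_JS_J(S_J+1)$. For regular $Q$ the proof has three steps.

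\subsubsection*{Concentration near the classical texture.}
Choose allowed spins within $O(1)$ of $N|\mathbf s_J|$, and take the product of coherent states along the classical directions. This gives $E_0\le N^2e(Q)+O(N)$.

Now apply Eq.~(\ref{symbol}) to the g.s. and write $\bar\gamma=\mathbb E\gamma$. We get $G/N^2=\bar\gamma+O(1/N)$, so that $\mathbb E\tr(Q\gamma)\le e(Q)+O(1/N)$. By (a),
\begin{equation}
\mathbb E\|\gamma-\Gamma\|^2=O(1/N),\qquad \Delta\equiv\bar\gamma-\Gamma=O(N^{-1/2}). \label{conc}
\end{equation}

\subsubsection*{The lengths of the spins.}
For $J\in F$, Eqs.~(\ref{stat}) and (\ref{conc}) give $(QG)_{JJ}=-\mu_J\nu_J^2N^2+O(N^{3/2})$, with $\mu_J>0$. For large $N$ this contradicts Eq.~(\ref{up}) unless $S_J=N_J$. Thus $S_J=N_J$ exactly, and $\Delta_{JJ}=0$.

For $J\notin F$ we have $0<\Gamma_{JJ}<\nu_J^2$, so $2\le S_J<N_J$ for large $N$. Both Eq.~(\ref{up}) and Eq.~(\ref{down}) apply, and they give $(Q\bar\gamma)_{JJ}=O(1/N)$.

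\subsubsection*{The sharp error.}
Define $\bar\mu_J=-(Q\bar\gamma)_{JJ}/\bar\gamma_{JJ}$ and $m=\bar\mu-\mu$. Then $m=O(N^{-1/2})$ by Eq.~(\ref{conc}), and $m_J=O(1/N)$ for $J\notin F$ by the previous step.

Equation~(\ref{conc}) also shows that all covariances of entries of $\gamma$ are $O(1/N)$. We may therefore replace $\gamma$ by $\bar\gamma$ in Eq.~(\ref{torque}). Dividing by $\bar\gamma_{JJ}$ gives $(Z+m)(\Gamma+\Delta)=O(1/N)$. Since $Z\Gamma=0$ and $m\Delta=O(1/N)$,
\[
Z\Delta+m\Gamma=O(1/N).
\]
The pair $(\Delta,m)$ thus solves the whole system (\ref{lin}) up to $O(1/N)$. By (c) this system is an injective linear map, and it does not depend on $N$. Hence $\Delta=O(1/N)$. This is the estimate for $G$, and its diagonal gives the estimate for $S_J$. \hfill$\square$

\medskip
It follows that $\cos\bar\theta_{JJ'}$ differs from its classical value by $O(1/N)$. The angles themselves differ by $O(1/N)$ for non-collinear pairs and by $O(N^{-1/2})$ for collinear pairs. This is consistent with \cite{hlb}, where the reported deviations are below one degree and several degrees, respectively.

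The first step also controls the omitted singlet-pairing force. That force is a sum of pair projectors, so its norm is at most $\epsilon N^2$ when its strengths are at most $\epsilon$. A g.s. of the perturbed Hamiltonian then has $\langle H\rangle\le E_0+2\epsilon N^2$. Applying Eq.~(\ref{symbol}) and (a) in each sector $\{S_J\}$ and averaging over the sectors gives
\begin{equation}
\|G/N^2-\Gamma\|=O\big(\sqrt{\epsilon+1/N}\,\big). \label{pairing}
\end{equation}

\section*{Classical model (three species)}

Let $K=3$. Assume that $D=Q_{AB}Q_{BC}Q_{CA}\ne0$ and that $Q$ has a negative eigenvalue. The sign $\eta$ of $D$ is $-1$ for Type-I and $+1$ for Type-II. Define $v_A=\sqrt{|D|}/Q_{BC}$ and its cyclic permutations, so that $Q_{JJ'}=\eta v_Jv_{J'}$ for $J\ne J'$. With
\[
\mathbf x_J=v_J\mathbf s_J,\qquad a_J=|v_J|\nu_J,\qquad \delta_J=Q_J/v_J^2-\eta ,
\]
the energy becomes
\begin{equation}
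\eta\,|\mathbf x_A+\mathbf x_B+\mathbf x_C|^2+\sum_J\delta_J|\mathbf x_J|^2,\qquad |\mathbf x_J|\le a_J. \label{square}
\end{equation}
Let $R$ be the set of species with $\delta_J\le0$. For $\ell>0$, put $y_J(\ell)=a_J$ if $J\in R$, and $y_J(\ell)=\min(a_J,\ell/\delta_J)$ otherwise. For a set $T$ of species, put
\[
a_T=\sum_{J\in T}a_J,\qquad \kappa_T=\sum_{J\notin T\cup R}1/\delta_J .
\]

\noindent\textbf{Result 3.} \emph{The minimizers are exactly those given in the three cases below. In particular, if no $\delta_J$ vanishes, the texture is unique. It is then canted if and only if}
\begin{equation}
D>0,\qquad Q_A<\frac{Q_{AB}Q_{CA}}{Q_{BC}},\qquad
\frac{\nu_A}{|Q_{BC}|}<\frac{\nu_B}{|Q_{CA}|}+\frac{\nu_C}{|Q_{AB}|} \label{canted}
\end{equation}
\emph{hold together with their cyclic permutations, and in that case it is $f$+$f$+$f$.}

\medskip
The first two cases use the same test. In the variables $\mathbf x_J$, the matrix $Z$ has the quadratic form
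\begin{equation}
\eta\,w_0^2+\sum_J\beta_Jw_J^2,\qquad w_0\equiv w_A+w_B+w_C,\qquad \mu_J=v_J^2(\beta_J-\delta_J). \label{form}
\end{equation}
Given a collinear texture, we look for $\beta_J\ge\delta_J$, with equality for $J\notin F$. The form should be non-negative and vanish exactly on multiples of the signed lengths of the $\mathbf x_J$. Equations~(\ref{stat}) and (\ref{gap}) then show that the texture is a minimizer and that every minimizer is a multiple of its Gram matrix. Some $\mu_J$ is positive, since otherwise $Q=Z\ge0$. This fixes the multiple, so the minimizer is unique.

\subsubsection*{The case of Type-I.}
This case was described in \cite{hlb}, and we include a short proof for completeness. The $\mathbf x_J$ are parallel, with lengths $y_J(\ell)$, where
\begin{equation}
\ell=\min\Big\{\frac{a_T}{1-\kappa_T}:\ T\supseteq R,\ \kappa_T<1\Big\}.
\end{equation}
The empty set does not occur in this minimum, because it would imply $Q\ge0$ by the Cauchy-Schwarz inequality. Hence $\ell>0$, and $\sum_Jy_J=\min_{T\supseteq R}(a_T+\kappa_T\ell)=\ell$.

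Take $\beta_J=\ell/y_J$. The conditions on $\beta_J$ hold by the definition of $y_J$. Also $w_0^2\le(\sum_Jy_J)(\sum_Jw_J^2/y_J)=\sum_J\beta_Jw_J^2$, with equality only for $w\propto y$. The test is passed.

\subsubsection*{The case of Type-II with a dominant species.}
For $\eta=+1$ some $\delta_J$ is negative. Among the species with $\delta_J<0$, let $A$ be one with the largest $a_J$. We call $A$ dominant if
\begin{equation}
a_A>a_{R\setminus\{A\}} . \label{dom}
\end{equation}
In this case the texture is collinear, although the couplings are frustrated. The vectors $\mathbf x_B$ and $\mathbf x_C$ are antiparallel to $\mathbf x_A$, and
\begin{equation}
|\mathbf x_B|=y_B(\ell),\qquad |\mathbf x_C|=y_C(\ell),\qquad |\mathbf x_A|=\Phi(\ell)\equiv\ell+y_B(\ell)+y_C(\ell).
\end{equation}
Here $\ell=\min(\ell_1,\ell_2)$, with
\begin{equation}
\ell_1=\max_T\frac{a_A-a_T}{1+\kappa_T},\qquad
\ell_2=\min_T\frac{|\delta_A|\,a_T}{1-|\delta_A|(1+\kappa_T)} . \label{ells}
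\end{equation}
The set $T$ runs over the at most four sets with $R\setminus\{A\}\subseteq T\subseteq\{B,C\}$. In $\ell_2$ only positive denominators are admitted, and $\ell_2=\infty$ if there is none.

To prove this, note first that $\ell_1>0$ by Eq.~(\ref{dom}). The set $T=\emptyset$ is available only when $\delta_B,\delta_C>0$. Then $w_A^2\le(1+\kappa_\emptyset)(w_0^2+\delta_Bw_B^2+\delta_Cw_C^2)$, so the negative eigenvalue of $Q$ forces $|\delta_A|(1+\kappa_\emptyset)>1$. Hence $\ell_2>0$ as well.

Since $\Phi(\ell)=\min_T[a_T+(1+\kappa_T)\ell]$, we have
\[
\Phi(\ell)\le a_A\quad(\text{equality iff }\ell=\ell_1),\qquad
\ell\le|\delta_A|\Phi(\ell)\quad(\text{equality iff }\ell=\ell_2).
\]
The choice $\beta_A=-\ell/\Phi$, $\beta_B=\ell/y_B$, $\beta_C=\ell/y_C$ therefore meets the conditions on $\beta_J$. Finally, $w_A=w_0-w_B-w_C$ gives
\[
w_A^2\le\Phi\,\Big(\frac{w_0^2}{\ell}+\frac{w_B^2}{y_B}+\frac{w_C^2}{y_C}\Big),
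\]
with equality only for $w\propto(\Phi,-y_B,-y_C)$. This is the required property of the form (\ref{form}).

\subsubsection*{The case of Type-II without a dominant species.}
The energy (\ref{square}) is at least $\sum_{J\in R}\delta_Ja_J^2$. Equality holds exactly when
\begin{equation}
\mathbf x_A+\mathbf x_B+\mathbf x_C=0,\qquad |\mathbf x_J|=a_J\ \text{ if }\delta_J<0,\qquad \mathbf x_J=0\ \text{ if }\delta_J>0. \label{closed}
\end{equation}
When Eq.~(\ref{dom}) fails, such textures exist. Indeed, the lengths $\min(a_J,a_A)$ for $J\in R$ and $0$ for $J\notin R$ close a possibly degenerate triangle. Thus Eq.~(\ref{closed}) describes all minimizers.

If no $\delta_J$ vanishes, there are two possibilities. In the first, $R$ has two members with equal $a_J$, and the texture is $f$//$f$ with the third species in $p$. In the second, all $\delta_J$ are negative and the $a_J$ are the sides of a triangle. The angles are then those of \cite{hlb,schmidt},
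\[
\cos\theta_{AB}=\frac{a_C^2-a_A^2-a_B^2}{2Q_{AB}\nu_A\nu_B}\quad\text{and cyclic permutations.}
\]
The triangle is non-degenerate precisely under Eq.~(\ref{canted}). This completes the proof. \hfill$\square$

\subsection*{Spin-texture transitions}

Result 3 shows that, for $D\ne0$, every transition lies on one of the surfaces in Table~\ref{tab2}. Away from these surfaces $Q$ is positive definite or satisfies Lemma 2. In the collinear cases $Z$ has rank 2, no spin vanishes, and $\mu_J>0$ on $F$. In the canted case $Z=vv^T$ and $\mu_J=-v_J^2\delta_J>0$, and three pairwise non-parallel $f$-spins in a plane are rigid. Result 2 therefore holds everywhere off these surfaces.

\begin{table}[h]
\centering
\caption{The critical surfaces for three species.}\label{tab2}
\smallskip
\begin{tabular}{l|l}
\hline\hline
surface & change of texture\\ \hline
$\lambda_{\min}(Q)=0$ & boundary of $p$+$p$+$p$\\
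$\ell=\delta_Ja_J$ & $q\leftrightarrow f$ in Type-I, or for a non-dominant species\\
$\ell_1=\ell_2$ & $q\leftrightarrow f$ for the dominant species\\
$a_A=a_{R\setminus\{A\}}$ (Type-II) & continuous onset of canting, or reversal of a $q$-spin\\
$\delta_J=0$ (Type-II) & possible jump, e.g.\ from collinear to canted\\
\hline\hline
\end{tabular}
\end{table}

Three statements of \cite{hlb} must be revised. First, Type-II couplings need not produce canting. The Type-II example of that paper has $(N_A,N_B,N_C)=(120,152,110)$, $Q_{AB}=0.3$, $Q_{BC}=0.4$ and all $Q_J<0$. By Eq.~(\ref{canted}) the model is canted only for $0.228<Q_{CA}<2.28$, an interval that contains all the values tabulated there. Second, canted $f$+$f$+$q$ and $f$+$q$+$q$ are not phases, since they minimize the energy only where some $\delta_J=0$. Third, a $p$-species can coexist with $f$-species in the model, although only on a surface.

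All three points appear in one example. Take equal populations, $Q_A=Q_B=-1$, $Q_C=2$, $Q_{AB}=Q_{BC}=1$ and $Q_{CA}=t>0$. For $t<2$ the texture is collinear, $A$ and $B$ are in $f$, and
\[
|\mathbf s_C|/\nu_C=|t-1|/2 .
\]
A stronger coupling thus first lowers the polarization of $C$, which vanishes at $t=1$ and then grows in the opposite direction. At $t=2$ it jumps from $1/2$ to $1$, and for $t>2$ the texture is canted $f$+$f$+$f$.

\section*{Final remarks}

The ground states of Eq.~(\ref{H}) have been classified for any number of species. In summary:
\begin{itemize}
\item For almost all couplings, a polarized g.s. needs one $f$-species, a canted one needs three, and a non-coplanar one needs six. No further restriction on $(d,F)$ exists. Coplanarity is thus generic for up to five species and fails on an open set from six on.
\item At large finite $N$ the $f$-species of the exact g.s. contain no singlet pair at all. The spins of the $q$-species are given by the model up to a bounded error.
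\item For three species Eq.~(\ref{canted}) gives the whole canted phase, and Table~\ref{tab2} gives all critical surfaces.
\item The results assume fixed spatial states. The particle number needed in Result 2 depends on the couplings, and for $K\ge4$ the phase boundaries are not given in closed form. A weak singlet-pairing force is controlled by Eq.~(\ref{pairing}), but it need not preserve exact full polarization. A strong one is not covered.
\end{itemize}

\section*{Appendix}

We write matrices in blocks. The index 0 refers to the range of $\Gamma$, and the index 1 to its orthogonal complement.

\subsection*{Proof of Lemma 1}

Singular matrices form a null set, so we may assume that $Q$ has a negative eigenvalue. Then $d\ge1$.

\emph{Property (a).} The function $e(Q)$ is a minimum of linear functions and hence concave. By Alexandrov's theorem \cite{eg}, a finite concave function has a second-order Taylor expansion at almost every point. Let $Q$ be such a point. Every minimizer obeys $e(Q+Y)\le e(Q)+\tr(Y\Gamma)$ for all symmetric $Y$, so $\Gamma$ is the gradient of $e$. For small $Y$, some constant $C$ and every texture $\gamma$,
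\[
\tr[(Q+Y)\gamma]\ge e(Q+Y)\ge e(Q)+\tr(Y\Gamma)-C\|Y\|^2 .
\]
The textures form a bounded set. After enlarging $C$ we may therefore take $Y=-(\gamma-\Gamma)/2C$. This gives (a) with $c=1/4C$.

\emph{Properties (b) and (c).} There are finitely many pairs $(d,F)$, so fix one. Consider the $K\times d$ matrices $s$ of rank $d$ with $|\mathbf s_J|=\nu_J$ for $J\in F$, the other rows being unrestricted. The group $O(d)$ acts freely on them. Their Gram matrices form a smooth manifold $\mathcal X$ of dimension $Kd-n_f-d(d-1)/2$. Its tangent vectors are the matrices $\Delta=\xi s^T+s\xi^T$ with $\Delta_{JJ}=0$ on $F$. Equivalently, they are the symmetric $\Delta$ with $\Delta_{11}=0$ and $\Delta_{JJ}=0$ on $F$.

Let $\mathcal M$ consist of the triples $(\Gamma,Z,\mu)$ in which $\Gamma\in\mathcal X$, $Z$ is symmetric with $Z\Gamma=0$, and $\mu$ is diagonal and supported on $F$. This is a vector bundle over $\mathcal X$, of total dimension
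\[
Kd-n_f-\frac{d(d-1)}2+\frac{(K-d)(K-d+1)}2+n_f=\frac{K(K+1)}2 .
\]
Hence $\pi(\Gamma,Z,\mu)=Z-\mu$ is a smooth map from $\mathcal M$ to the space of couplings, which has the same dimension. Such a map sends null sets to null sets. By Sard's theorem \cite{milnor}, its critical values also form a null set.

The triples with some $\Gamma_{JJ}=0$, with some $\mu_J=0$ on $F$, or with $\operatorname{rank}Z<K-d$ form a null set in $\mathcal M$. Discard their images and the critical values. For each remaining $Q$, a minimizer of type $(d,F)$ gives a triple in $\pi^{-1}(Q)$ by Eq.~(\ref{stat}). At this triple (b) holds, $Z_{11}$ is invertible, and $d\pi$ is injective.

The tangent vectors of $\mathcal M$ are the triples $(\Delta,\dot Z,m)$ with $\Delta$ tangent to $\mathcal X$, $\dot Z\Gamma+Z\Delta=0$, and $m$ supported on $F$. Let $(\Delta,m)$ solve Eq.~(\ref{lin}). Its 11 block reads $Z_{11}\Delta_{11}=0$, so $\Delta$ is tangent to $\mathcal X$. Then $(\Delta,m,m)$ is tangent to $\mathcal M$, and $d\pi$ maps it to $m-m=0$. It must vanish, which proves (c). \hfill$\square$

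\subsection*{Proof of Lemma 2}

Both $\Gamma_{00}$ and $Z_{11}$ are positive definite. A symmetric matrix supported in the 00 block has the form $sMs^T$. By rigidity, its norm is bounded by a constant times the largest modulus of its diagonal entries on $F$.

\emph{Property (a).} Let $\varepsilon$ be the left side of Eq.~(\ref{gap}). All terms on the right are non-negative. Hence $\gamma_{11}=O(\varepsilon)$, and $\gamma_{JJ}-\Gamma_{JJ}=O(\varepsilon)$ on $F$. Since $\gamma$ is bounded and positive semidefinite, $\gamma_{01}=O(\sqrt\varepsilon)$. The 00 part of $\gamma-\Gamma$ thus has diagonal entries $O(\sqrt\varepsilon)$ on $F$, so it is $O(\sqrt\varepsilon)$ itself. This proves (a).

\emph{Property (c).} The blocks of Eq.~(\ref{lin}) give $m_{00}=0$, $\Delta_{11}=0$ and $\Delta_{10}=-Z_{11}^{-1}m_{10}\Gamma_{00}$. The diagonal conditions give $\tr(m\Delta)=0$. Therefore
\[
0=2\tr(m_{01}\Delta_{10})=-2\,\big\|Z_{11}^{-1/2}m_{10}\Gamma_{00}^{1/2}\big\|^2 .
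\]
Hence $m\Gamma=0$, and $m=0$ because all $\Gamma_{JJ}>0$. Now $\Delta$ is supported in the 00 block, and it vanishes by rigidity.

\emph{Nearby couplings.} As $Q'\to Q$, every minimizer $\Gamma'$ tends to $\Gamma$ by (a). Its multipliers $\mu'_J=-(Q'\Gamma')_{JJ}/\Gamma'_{JJ}$ tend to $\mu_J$. Thus the species in $F$ keep $\mu_J'>0$ and stay in $f$, while the others stay in $q$.

For $Q'$ close to $Q$, the matrix $\Gamma'$ has rank at least $d$, and $Z'$ has at least $K-d$ positive eigenvalues. Since $Z'\Gamma'=0$, the ranks are exactly $d$ and $K-d$, and $Z'\ge0$. Rigidity persists under small changes of the spins. The hypotheses of the lemma therefore hold for $Q'$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{ho} Ho, T. L., Spinor Bose condensates in optical traps, \textit{Phys. Rev. Lett.} \textbf{81}, 742 (1998).
\bibitem{law} Law, C. K., Pu, H. and Bigelow, N. P., Quantum spins mixing in spinor Bose-Einstein condensates, \textit{Phys. Rev. Lett.} \textbf{81}, 5257 (1998).
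\bibitem{luo} Luo, M., Li, Z. B. and Bao, C. G., Bose-Einstein condensate of a mixture of two species of spin-1 atoms, \textit{Phys. Rev. A} \textbf{75}, 043609 (2007).
\bibitem{xu} Xu, Z. F., Zhang, Y. and You, L., Binary mixture of spinor atomic Bose-Einstein condensates, \textit{Phys. Rev. A} \textbf{79}, 023613 (2009).
\bibitem{shi} Shi, Y. and Ge, L., Three-dimensional quantum phase diagram of the exact ground states of a mixture of two species of spin-1 Bose gases with interspecies spin exchange, \textit{Phys. Rev. A} \textbf{83}, 013616 (2011).
\bibitem{baohe} Bao, C. G. and He, Y. Z., Effect of impurity in multi-species medium-body boson systems at ultracold temperatures, arXiv:2611.36131 (2026).
\bibitem{hlb} He, Y. Z., Liu, Y. M. and Bao, C. G., Spin-textures of the Bose-Einstein condensates with three kinds of spin-1 atoms, arXiv:1910.04381 (2019). A later version appeared in \textit{Scientific Reports}; our comparisons refer to the preprint.
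\bibitem{pair} Bao, C. G. and co-workers, Effect of the singlet pairing force on the spin structures of 3-species Bose-Einstein condensates with spin-1 atoms, as cited in arXiv:2609.39231.
\bibitem{schmidt} Schmidt, H.-J., Theory of ground states for classical Heisenberg spin systems I and III, arXiv:1701.02489 and arXiv:1707.06512 (2017).
\bibitem{rank} Barvinok, A. I., Problems of distance geometry and convex properties of quadratic maps, \textit{Discrete Comput. Geom.} \textbf{13}, 189 (1995); Pataki, G., On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues, \textit{Math. Oper. Res.} \textbf{23}, 339 (1998).
\bibitem{connelly} Connelly, R., Rigidity and energy, \textit{Invent. Math.} \textbf{66}, 11 (1982).
\bibitem{aho} Alizadeh, F., Haeberly, J.-P. A. and Overton, M. L., Complementarity and nondegeneracy in semidefinite programming, \textit{Math. Program.} \textbf{77}, 111 (1997); see also \textit{SIAM J. Optim.} \textbf{8}, 746 (1998).
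\bibitem{lieb} Lieb, E. H., The classical limit of quantum spin systems, \textit{Commun. Math. Phys.} \textbf{31}, 327 (1973).
\bibitem{katriel} Katriel, J., Weights of the total spins for systems of permutational symmetry adapted spin-1 particles, \textit{J. Mol. Struct. (THEOCHEM)} \textbf{547}, 1 (2001).
\bibitem{werner} Werner, R. F., Optimal cloning of pure states, \textit{Phys. Rev. A} \textbf{58}, 1827 (1998).
\bibitem{eg} Evans, L. C. and Gariepy, R. F., \textit{Measure Theory and Fine Properties of Functions}, Sec.~6.4 (CRC Press, 1992).
\bibitem{milnor} Milnor, J. W., \textit{Topology from the Differentiable Viewpoint} (University Press of Virginia, 1965).
\end{thebibliography}
\end{document}
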